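\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
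\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Bogomolov decomposition of uniruled manifolds]{Bogomolov decomposition of uniruled compact K\"ahler manifolds of algebraic dimension zero.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Notation and conventions.}\label{s not}

Manifolds are compact, connected and K\"ahler, and sheaves are coherent. We keep the terminology of \cite{Ca}. Thus $a(X)$ is the algebraic dimension, subvarieties are irreducible and compact, and fibrations are surjective with connected fibres. The word `generic' (resp. `general') excludes finitely (resp. countably) many proper subvarieties. If $X$ is in Fujiki's class C, its cycle space $BC(X)$ has countably many components, all compact and in C (\cite{F82}, \cite{Va}).

We write $\NS(S)_\R\subset H^2(S,\R)$ for the span of the classes of line bundles. It contains every class which vanishes on a dense Zariski open set. A $(1,1)$-class is `big' if it contains a K\"ahler current.

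A statement about sheaves holds `generically' if it holds in the category of sheaves modulo torsion sheaves. A generic isomorphism of reflexive sheaves is a meromorphic map, and is an isomorphism outside a divisor. A nonzero torsion-free sheaf is `irreducible' if it has no nonzero subsheaf of smaller rank. It is then stable for every K\"ahler class. We put $\pi^{[*]}E:=(\pi^*E)^{**}$. The bundles of lines $\PP(E)$, of subspaces $\Gr(E)$, and of frames of $E$ are defined where $E$ is locally free. They have natural compactifications, projective over the base.

Chern classes of sheaves are taken in rational cohomology (\cite{AH}). A reflexive sheaf is locally free outside codimension $3$, so its $\ch_2$ is determined on the locally free locus.

On a product $S\times Y$, the projections are $p$ and $q$, and $E_s$ is the restriction of $E$ to $\{s\}\times Y$. If $E$ is reflexive, so is $E_s$ for $s$ generic. We use freely the coherence, semicontinuity and generic base change theorems for relative $\Ext$ sheaves (\cite{BPS}).

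\section{Introduction: Lifting the Bogomolov decomposition through the MRC.}

Let $X$ be a manifold with $a(X)=0$, and let $\sigma:X\to\Sigma$ be its MRC fibration. Campana (\cite{Ca}, Theorem 7) describes this situation, assuming a conjecture on simple manifolds, that is, on those of dimension at least $2$ which are not covered by proper subvarieties of positive dimension. The fibres of $\sigma$ are unirational and prehomogeneous. Up to a finite cover, $\Sigma$ is bimeromorphic to the product of a torus and of simple symplectic manifolds.

Good minimal models of K\"ahler pairs have since been obtained in the preprints \cite{OA1}, \cite{OA2}, \cite{HL}. Together with \cite{Ou} and \cite{BGL}, they give this decomposition of $\Sigma$ without the conjecture. We claim no novelty for this consequence, which is deduced in \S\ref{s dec}.

\begin{proposition}\label{p base}
If $\Sigma$ is not uniruled and $a(\Sigma)=0$, there is a generically finite dominant meromorphic map $S_0\times S_1\times\dots\times S_k\dashrightarrow\Sigma$. Here $S_0$ is a torus, possibly a point, and each $S_i$ with $i\geq1$ is a simple manifold bimeromorphic to an irreducible symplectic variety.
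\end{proposition}

For uniruled $X$, these results decompose only a quotient of $X$. The method of \cite{Ca} cannot go further, because it rests on an isotriviality property which fails for uniruled fibres (\cite{Ca}, Remark 38). Our purpose is to decompose $X$ itself.

$\bullet$ The decomposition of $\Sigma$ does not always lift to $X$, even when $\Sigma$ is the product of two non-isogeneous $K3$ surfaces (Example \ref{e K3}).

$\bullet$ There is exactly one obstruction, and it is a second Chern class.

\begin{definition}\label{d main}

\

1. Let $a(S)=0$, and let $G\subset GL_N(\C)$ be an algebraic subgroup. A `Galois $G$-bundle' on $S$ is a reduction $P$ to $G$ of the frame bundle of a sheaf of rank $N$, over a dense Zariski open set, whose closure $\overline P$ is a subvariety with $a(\overline P)=0$.

2. Let $\sigma:X\to\Sigma=Y_0\times\dots\times Y_k$ be a projective fibration. We say that $X$ is `dominated by a product' over the $Y_i$ if there are surjective maps of manifolds $X_i\to Y_i$ and a dominant meromorphic map $X_0\times\dots\times X_k\dashrightarrow X$ over $\Sigma$.

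3. In this situation, choose a line bundle $L$ on $X$ which is very ample on the generic fibre. Let $V:=(\sigma_*L)^{**}$, of rank $r$. For $i\neq j$, we denote by
$$\delta_{ij}\in H^{2,0}(Y_i)\otimes H^{0,2}(Y_j)$$
the corresponding K\"unneth component of $2r\,c_2(V)-(r-1)c_1(V)^2$.

4. If $h^{2,0}(S)=1$, we let $t(S)$ be the unique Jordan--H\"older constituent of the Hodge structure $H^2(S,\Q)$ which is not of type $(1,1)$.
\end{definition}

Every smooth holomorphic model of the MRC is projective (\cite{CH}). By Proposition \ref{p base}, every $X$ with $a(X)=0$ thus has a generically finite cover to which the next theorem applies.

\begin{theorem}\label{t a=0}
Let $a(X)=0$, and let $\sigma:X\to S_0\times\dots\times S_k$ be the MRC of $X$, the $S_i$ being as in Proposition \ref{p base}. Join $i$ and $j$ by an edge if $\delta_{ij}\neq0$. Let $I_1,\dots,I_d$ be the connected components of this graph. Then:

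1. There are Galois $G_b$-bundles $P_b$ on $\prod_{i\in I_b}S_i$, and an algebraic subgroup $H\subset G_1\times\dots\times G_d$, such that $X$ is bimeromorphic over its MRC quotient to
$$(P_1\times\dots\times P_d)/H.$$

2. This decomposition is the finest possible. If the $S_i$ are grouped according to a partition of $\{0,\dots,k\}$, then $X$ is dominated by a product over these groups if and only if each part is a union of some of the $I_b$. In particular, the $I_b$ depend neither on $L$ nor on the model of $X$.

3. If $i,j\geq1$ are joined, then $t(S_i)\cong t(S_j)$. If $i\geq 1$ is joined to $0$, then $t(S_i)$ is a constituent of $H^2(S_0,\Q)$.
\end{theorem}

Suppose for instance that the $t(S_i)$ are pairwise non-isomorphic and do not occur in $H^2(S_0,\Q)$. Then every such $X$ is a quotient of a product $P_0\times\dots\times P_k$, with one Galois bundle on each factor of the Bogomolov decomposition.

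Theorem \ref{t a=0} comes from the following result. It makes no assumption on the algebraic dimension of $X$, on the fibres, or on the simplicity of the factors, and its proof does not use minimal models.

\begin{theorem}\label{t gen}
Let $\sigma:X\to\Sigma=Y_0\times\dots\times Y_k$ be a projective fibration. Assume that $a(Y_i)=0$ for $i\geq1$, the manifold $Y_0$ being arbitrary (possibly a point). The following are equivalent:

1. $\delta_{ij}=0$ for all $i\neq j$.

2. $X$ is dominated by a product over the $Y_i$.

3. There are Galois $G_i$-bundles $P_i$ on $Y_i$ for $i\geq1$, a variety $Z$ projective over $Y_0$ on which $G:=G_1\times\dots\times G_k$ acts over $Y_0$, and a meromorphic map $Z\times\overline P_1\times\dots\times\overline P_k\dashrightarrow X$ which identifies $X$ with $(Z\times P_1\times\dots\times P_k)/G$ over a dense Zariski open subset of $\Sigma$.
\end{theorem}

The case $k=1$ gives an isotriviality statement which allows uniruled fibres.

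\begin{corollary}\label{c var}
Let $X\to S\times Y$ be a projective fibration with $a(S)=0$. Assume that every morphism of Hodge structures $H^2(Y,\Q)^\vee(-2)\to H^2(S,\Q)$ has image of type $(1,1)$. Then the generic fibres of $X\to S$ are pairwise bimeromorphic.
\end{corollary}

The main step is a theorem on sheaves. Call a sheaf on $S\times Y$ `split' if it is generically a subquotient of an exterior product $B_1\boxtimes B_2$. Let $n:=\dim Y\geq 1$, and let $\omega$ be a K\"ahler form on $Y$. For a sheaf $E$ on $S\times Y$, let $\delta(E)$ be the component of $\ch_2(E)$ in $H^{2,0}(S)\otimes H^{0,2}(Y)$, and put
$$\ell(E):=-p_*\big(\ch_2(E)\cdot q^*\omega^{n-1}\big)\in H^2(S,\R).$$

\begin{theorem}\label{t sheaf}
Let $a(S)=0$, let $Y$ be any manifold, and let $E$ be a reflexive sheaf on $S\times Y$. The following are equivalent:

1. $E$ is split.

2. $\delta(E)=0$.

3. $\ell(E)\in\NS(S)_\R$.
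\end{theorem}

No stability is assumed. The idea is that, modulo $\NS(S)_\R$, each way in which $E_s$ varies with $s$ contributes to $\ell(E)$ the pull-back of a big class on a quotient of $S$. These contributions cannot cancel. Condition 3 therefore makes these quotients Moishezon, and so they are points. The proof occupies \S\S\ref{s split}--\ref{s crit}.

\begin{remark}
Several ingredients come from earlier work.

1. The construction of Galois bundles in \S\ref{s gal} imitates Picard--Vessiot theory. Such structure groups underlie the prehomogeneity theorems of \cite{F83} and \cite{Ca85}, and are the binding groups of model theory (see \cite{MP}).

2. For families of stable bundles on a fixed manifold, the positivity of the Weil--Petersson form is in \cite{ST}. Its extension as a positive current is due to Teleman (\cite{Te}; see also \cite{BiS}). In \S\ref{s fam} we adapt these arguments to sheaves with moving singularities, and obtain bigness. The analogue for cycles goes back to \cite{Va}.

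3. Lemma \ref{l C0} is a variant of the estimate of Uhlenbeck--Yau \cite{UY}. The same degeneration of metrics is studied in \cite{BS} and \cite{CGN}.
\end{remark}

\section{Galois bundles.}\label{s gal}

\begin{lemma}\label{l basic}
Let $a(S)=0$, and let $Y$ be any manifold.

1. A subvariety of $S\times\PP^N$ which dominates $S$ is a product $S\times C$.

2. Let $B$ be a torsion-free sheaf on $Y$. A subvariety of $S\times\Gr(B)$ which dominates $S\times Y$ is a product $S\times Z$. In particular, every subquotient of $q^*B$ is generically a pull-back from $Y$.

3. Let $Q\to S$ be a surjective map from a compact variety, and $Q^\circ\subset Q$ a dense Zariski open set. Let $R$ have minimal dimension among the subvarieties of $Q$ which meet $Q^\circ$ and dominate $S$. Then $a(R)=0$.

4. Every prime divisor of $S\times Y$ is of the form $D\times Y$ or $S\times D$.
\end{lemma}

\begin{proof}
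Claim 1. The ratios of the Chow coordinates of the generic fibre are meromorphic functions on $S$, so they are constant.

Claim 2. Apply Claim 1 over $S\times\{y\}$, for $y$ generic. For the last assertion, view a saturated subsheaf as a meromorphic section of a Grassmann bundle.

Claim 3. Let $\varphi$ be a nonconstant meromorphic function on $R$. By Claim 1, $R$ dominates $S\times\PP^1$. A generic level set of $\varphi$ then has a component which meets $Q^\circ$ and dominates $S$. This contradicts minimality.

Claim 4. A prime divisor which does not dominate $Y$ is some $S\times D$. If it dominates $Y$, its generic fibre is a divisor of $S$. Since $S$ has only finitely many prime divisors (\cite{FF}), it is then some $D\times Y$.
\end{proof}

\begin{lemma}\label{l gal}
If $a(S)=0$, the frame bundle of any sheaf $B$ of rank $N>0$ on $S$ contains a Galois bundle $P$. The pull-back of $B$ to $\overline P$ is generically trivial.
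\end{lemma}

\begin{proof}
Apply Lemma \ref{l basic}.3 with $Q^\circ$ the frame bundle, and put $P:=R\cap Q^\circ$. The group $G:=\{g\in GL_N: Pg=P\}$ is algebraic, since it is the common stabiliser of the algebraic sets $P_s$. By minimality, $g\in G$ as soon as $P\cap Pg$ dominates $S$.

Consider a component of $P\times_SP$ which dominates $S$. Map it to $S\times GL_N$ by $(s,e,e')\mapsto(s,e^{-1}e')$. By Lemma \ref{l basic}.1, the closure of the image is a product $S\times C$. For generic $g\in C$, the set $P\cap Pg$ thus dominates $S$. Hence $C\subset G$. So the generic fibre $P_s$ is a single $G$-orbit, and $P$ is a principal $G$-bundle over a dense Zariski open set. The tautological frame gives the last assertion.
\end{proof}

\section{Split sheaves.}\label{s split}

In this section $a(S)=0$, and $E$ is a reflexive sheaf on $S\times Y$. The class of split sheaves is clearly stable under direct sums, duals and subquotients. A `base change' is a surjective map of manifolds $\pi:R\to S$ with $a(R)=0$. We also write $\pi$ for $\pi\times 1_Y$.

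\begin{lemma}\label{l split}
The following are equivalent:

1. $E$ is split.

2. For some base change $\pi$, the sheaf $\pi^*E$ is generically isomorphic to $q^*A$, with $A$ reflexive on $Y$.

3. There is a generically surjective morphism $A_1\boxtimes A_2\to E$.

In 3, one can take $A_1,A_2$ reflexive, and $A_2$ generically isomorphic to $E_s$ for $s$ generic. These conditions hold if the generic fibres $E_s$ are pairwise isomorphic.
\end{lemma}

\begin{proof}
Assume that $E$ is generically a subquotient of $B_1\boxtimes B_2$. Let $R$ be a K\"ahler model of a Galois bundle of $B_1$. Then 2 follows from Lemma \ref{l basic}.2.

Assume 2. By Lemma \ref{l basic}.4, the polar divisor of the meromorphic map $q^*A\dashrightarrow\pi^{[*]}E$ has the form $D_1\times Y+R\times D_2$. Put $A_2:=A(-D_2)$. For generic $s$, we get a morphism $A_2\to E_s$ which is generically an isomorphism. The sheaf $A_1:=p_*\sHom(q^*A_2,E)$ has generic fibre $\Hom(A_2,E_s)$. So the evaluation $A_1\boxtimes A_2\to E$ is generically surjective. It extends to $A_1^{**}\boxtimes A_2$. The same evaluation map proves the last assertion. Finally, 3 implies 1 by definition.
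\end{proof}

Applying 3 to $E^*$ and dualising, we see that a split reflexive sheaf embeds in some $B_1\boxtimes B_2$, with $B_1,B_2$ reflexive.

\begin{lemma}\label{l delta}
If $E$ is split, then $\delta(E)=0$.
\end{lemma}

\begin{proof}
Take $\pi:R\to S$ and $A$ as in Lemma \ref{l split}.2, and let $m:=\dim R$. By Lemma \ref{l basic}.4, there are proper analytic subsets $D\subset R$ and $D'\subset Y$ such that, outside $\mathcal D:=(D\times Y)\cup(R\times D')$, the map $\pi$ is a submersion and $\pi^*E\cong q^*A$. The class $c:=\pi^*\ch_2(E)-q^*\ch_2(A)$ is thus Poincar\'e dual to a subanalytic cycle contained in $\mathcal D$.

Let $\xi_1$ be a closed $(m-2,m)$-form on $R$, and $\xi_2$ a closed $(n,n-2)$-form on $Y$. For reasons of type, $\xi_1$ vanishes on the strata of $D$, and $\xi_2$ on those of $D'$. So $c$ pairs to zero with $\xi_1\wedge\xi_2$. This means that $\pi^*\delta(E)=0$, and $\pi^*$ is injective.
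\end{proof}

\begin{lemma}\label{l triv}
Let $g_1:X_1\to S$ and $g_2:X_2\to Y$ be surjective maps of manifolds, and let $g:=g_1\times g_2$. If $g^*E$ is generically trivial, then $E$ is split.
\end{lemma}

\begin{proof}
We may assume that the algebraic reduction $X_2\to\mathsf A$ is holomorphic, with $\mathsf A$ projective. We first show that $\cO(D)$ embeds in an exterior product of line bundles, for every prime divisor $D$ of $X_1\times X_2$. This is clear unless $D$ dominates both factors, which we assume.

Only finitely many prime divisors of $X_2$ dominate $\mathsf A$ (\cite{FF}). None of them is a component of the generic fibre of $D\to X_1$. So the image of $D$ in $X_1\times\mathsf A$ is a proper subvariety. For large $e$, the sections of $\cO_{\mathsf A}(e)$ which vanish on it form a nonzero subsheaf of the trivial bundle $H^0(\cO_{\mathsf A}(e))\otimes\cO_{X_1}$. By Cramer's rule, this subsheaf has a nonzero meromorphic section. Hence $D$ lies in the zero divisor of a nonzero section of some $L_1\boxtimes L_2$, as required.

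Now $g^{[*]}E$ embeds in $\cO(D)^{\oplus N}$ for some effective divisor $D$, and so in some $(L_1\boxtimes L_2)^{\oplus N}$. Therefore $E$ embeds in $(g_{1*}L_1\boxtimes g_{2*}L_2)^{\oplus N}$.
\end{proof}

\begin{lemma}\label{l ext}
Let $E'\subset E$ be a saturated subsheaf, and let $Q:=E/E'$. Assume that $E'$ and $Q$ are split, and that no component of codimension $2$ of the support of $Q^{**}/Q$ dominates both $S$ and $Y$. Then $E$ is split.
\end{lemma}

\begin{proof}
The sheaf $E'$ is reflexive. Choose an injection $E'\to\cB=B_1\boxtimes B_2$ and a generic surjection $\cA=A_1\boxtimes A_2\to Q^{**}$, with the $A_i,B_i$ reflexive. Let $\cA'\subset\cA$ be the inverse image of $Q$. By pull-back and push-out we get an extension
$$0\to\cB\to F\to\cA'\to0,$$
and $E$ is generically a subquotient of $F$. It is enough to show that $F$ is split.

By hypothesis, there are dense Zariski open sets $U_1\subset S$ and $U_2\subset Y$ such that, on $U_1\times U_2$, the sheaves $\cA,\cB$ are locally free and the support of $\cA/\cA'$ has codimension at least $3$. On this set,
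$$\sExt^1(\cA',\cB)=\sExt^2(\cA/\cA',\cB)=0.$$
So $F$ is locally $\cB\oplus\cA'$ there, and $F^{**}\to\cA$ is surjective on $U_1\times U_2$. Let $J_i$ be the ideal of the complement of $U_i$. By the Nullstellensatz, the image of $F^{**}\to\cA$ contains $A_1'\boxtimes A_2'$, where $A_i':=J_i^NA_i$ and $N$ is large. The kernel is reflexive and agrees with $\cB$ in codimension one, so it is $\cB$.

Thus $F$ is generically isomorphic to an extension of $A_1'\boxtimes A_2'$ by $B_1\boxtimes B_2$. By the K\"unneth formula, the class of this extension lies in
$$\big(\Ext^1(A_1',B_1)\otimes\Hom(A_2',B_2)\big)\oplus\big(\Hom(A_1',B_1)\otimes\Ext^1(A_2',B_2)\big).$$
A decomposable tensor $e\otimes\varphi$ in the first summand gives a subsheaf of $(C\boxtimes B_2)\oplus(A_1'\boxtimes A_2')$, where $C$ is the middle term of $e$. This subsheaf is split. The same holds for the second summand. A Baer sum is a subquotient of the direct sum of its terms, so $F$ is split.
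\end{proof}

\section{Families of irreducible sheaves.}\label{s fam}

In this section $n=\dim Y\geq2$. We use the following results of Boucksom (\cite{Bou}, \S4). The volume $\vol(c)$ of a pseudoeffective class $c$ on a manifold $M$ is the supremum of $\int_MT_{ac}^{\dim M}$ over the closed positive currents $T\in c$, where $T_{ac}$ is the absolutely continuous part. It is continuous on the pseudoeffective cone, and it is positive exactly on the big classes.

\begin{proposition}\label{p big}
Let $\cE$ be a reflexive sheaf on $M\times Y$, with $\dim M>0$. Assume that, locally over a dense Zariski open set $M^\circ\subset M$, we have $\cE\cong A^{\oplus e}$, where $A$ is a flat family of pairwise non-isomorphic reflexive sheaves on $Y$. Assume that $A_m$ is irreducible for general $m\in M$. Then $\ell(\cE)$ is the sum of a big class and of an element of $\NS(M)_\R$.
\end{proposition}

The proof needs an estimate on a single fibre.

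\begin{lemma}\label{l C0}
Let $A$ be an irreducible reflexive sheaf on $Y$. Let $\nu:Y'\to Y$ be a modification such that $V:=\nu^*A/\mathrm{torsion}$ is locally free. Assume that $\nu$ is an isomorphism over a Zariski open set $Y^\circ$ whose complement has codimension at least $2$. Let $\kappa$ be a K\"ahler form on the manifold $Y'$, and $h_0$ a smooth metric on $V$. For $j\geq1$, let $h_j$ be a Hermite--Einstein metric on $V$ for $\alpha_j:=\nu^*\omega+\kappa/j$.

Then, after multiplication by constants, the $h_j$ are uniformly equivalent to $h_0$ on each compact subset of $Y^\circ$.
\end{lemma}

\begin{proof}
Let $H_j:=h_0^{-1}h_j$. Let $\Lambda_j$ and $\Delta_j=i\Lambda_j\partial\dbar$ be the contraction and the Laplacian of $\alpha_j$. The Einstein constants are bounded. So, for a large constant $C$, the functions $f_j:=C(1+\Lambda_j\kappa)$ satisfy the usual inequalities
$$|\Lambda_j(F_{h_j}-F_{h_0})|\leq f_j,\qquad\Delta_j\log\tr H_j\geq-f_j,\qquad|\Delta_j\log\det H_j|\leq f_j.$$
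The integrals $\int_{Y'}f_j\alpha_j^n$ are bounded. On compact subsets of $Y^\circ$, the $f_j$ are uniformly bounded and $\alpha_j\to\omega$ smoothly. Fix a ball $B\Subset Y^\circ$, and normalise $h_j$ by $\sup_B\tr H_j=1$.

\medskip

Claim 1: the $H_j$ are locally uniformly bounded on $Y^\circ$. Let $u:=\log\tr H_j$ and $u_t:=\min(u^+,t)$, for $t>0$. Multiply $\Delta_ju\geq-f_j$ by $u_t$ and integrate over $Y'$. This gives $\int|du_t|^2\alpha_j^n\leq Ct$. Let $\Omega\Subset Y^\circ$ be a connected smooth domain containing $B$. Since $u_t=0$ on $B$, the Poincar\'e inequality gives $\int_\Omega u_t^2\leq C_\Omega t$. So $\{u>t\}\cap\Omega$ has measure at most $C_\Omega/t$, and $\int_\Omega(u^+)^{1/2}$ is bounded independently of $j$. The local maximum principle holds with any positive exponent (\cite{GT}, Theorem 9.20), and gives the Claim.

\medskip

Claim 2: the $\det H_j$ are locally uniformly bounded away from $0$. Otherwise, by Claim 1 and the Harnack inequality, $\det H_j\to0$ locally uniformly along a subsequence. We shall construct a subsheaf of $A$, as in \cite{UY}.

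Put $K_j:=H_j(1+H_j)^{-1}$. For $0<\tau\leq1$, we have $K_j^\tau=\psi(H_j)$, where $\psi(x)=(x/(1+x))^\tau$. This function is increasing and concave, and $\psi(0)=0$. So its divided differences satisfy $0\leq\psi[x,y]\leq\psi(x)/x$. Let $\partial_0$ be the $(1,0)$-part of the Chern connection of $h_0$. In an orthonormal eigenbasis of $H_j$, with eigenvalues $\lambda_a$, we get
$$\langle H_j^{-1}\partial_0H_j,\partial_0K_j^\tau\rangle=\sum_{a,b}\frac{\psi[\lambda_a,\lambda_b]}{\lambda_a}\,|(\partial_0H_j)_{ab}|^2\geq|K_j^{-\tau/2}\partial_0K_j^\tau|^2.$$
Since $F_{h_j}-F_{h_0}=\dbar(H_j^{-1}\partial_0H_j)$, the left side has the same integral over $Y'$ as $\tr\big(K_j^\tau\, i\Lambda_j(F_{h_j}-F_{h_0})\big)$. As $0<K_j<1$, we obtain
\begin{equation}\label{e UY}
\int_{Y'}|K_j^{-\tau/2}\partial_0K_j^\tau|^2\alpha_j^n\leq C,
\end{equation}
with $C$ independent of $j$ and $\tau$.

So the $K_j^\tau$ are bounded in $W^{1,2}_{loc}(Y^\circ)$, uniformly in $j$ and $\tau$. We may assume that $K_j\to K$ almost everywhere, and then $\det K=0$. Moreover $K\neq0$. Indeed, otherwise $\tr H_j\to0$ in $L^1_{loc}$, and the local maximum principle for $\Delta_j\tr H_j\geq-f_j\tr H_j$ contradicts the normalisation.

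The orthogonal projection $\Pi=1-\lim_{\tau\to0}K^\tau$ onto $\ker K$ is thus in $W^{1,2}_{loc}$. Its rank is constant almost everywhere, and is neither $0$ nor the rank of $A$. For $\epsilon>0$ we have $(1-x^\epsilon)x^{\tau/2}\leq2\epsilon/\tau$ on $[0,1]$. So \eqref{e UY} bounds the $L^2$ norm of $(1-K_j^\epsilon)\partial_0K_j^\tau$ by $C\epsilon/\tau$. Let $j\to\infty$, then $\epsilon\to0$, then $\tau\to0$. We get $\Pi\,\partial_0\Pi=0$, or equivalently $(1-\Pi)\dbar\Pi=0$.

By the regularity theorem of \cite{UY} (see also \cite{Po}), which is local, such a projection is the projection onto a coherent subsheaf of $A|_{Y^\circ}$. Embed $A$ locally in a free sheaf. The ratios of the Pl\"ucker coordinates of our subsheaf extend meromorphically across $Y\setminus Y^\circ$, by Levi's theorem. This contradicts the irreducibility of $A$.
\end{proof}

\begin{proof} (of Proposition \ref{p big})
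Choose a modification $\mu:W\to M\times Y$, with $W$ a manifold, which is an isomorphism over the locally free locus of $\cE$, and such that $V:=\mu^*\cE/\mathrm{torsion}$ is locally free. Let $f:=p\circ\mu$. Let $Y_m^\circ$ be the set of $y$ such that $\cE$ is locally free at $(m,y)$. After shrinking $M^\circ$, the map $f$ is a submersion over $M^\circ$, and $Y\setminus Y_m^\circ$ has codimension at least $3$ for $m\in M^\circ$. Locally over $M^\circ$, we have $V=(V')^{\oplus e}$ with $V':=\mu^*A/\mathrm{torsion}$.

Fix a K\"ahler form $\kappa$ on $W$ and a smooth metric $h_0$ on $V$. The forms $\alpha_j:=\mu^*q^*\omega+\kappa/j$ are K\"ahler on the total space $W$. For a metric $h$ on $V$, put
$$\eta_h:=iF_h-\gamma_j\alpha_j\,\mathrm{Id},\qquad\Theta_j(h):=-f_*\big(\tr(\eta_h^2)\wedge\alpha_j^{n-1}\big).$$
Here $\gamma_j$ is the constant for which $\int_{W_m}\tr(\eta_h)\wedge\alpha_j^{n-1}=0$. The $\gamma_j$ converge to some $\gamma$. Since $\mu_*\ch_2(V)=\ch_2(\cE)$ and $\omega^{n+1}=0$, the classes $c_j$ of the closed currents $\Theta_j(h_0)$ converge to
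$$c:=8\pi^2\ell(\cE)+4\pi\gamma\,p_*\big(c_1(\cE)\cdot q^*\omega^n\big).$$
The last term is in $\NS(M)_\R$. We must show that $c$ is big.

Let $M_j\subset M^\circ$ be the set of $m$ such that $V'_m$ is $\alpha_j$-stable. It contains the general point of $M$. By \cite{UY} and the implicit function theorem, $M_j$ is open, and locally over $M_j$ the bundle $V'$ has a smooth metric which is Hermite--Einstein on each fibre. Let $h_j$ be the direct sum metric on $V$, and let $\Theta_j:=\Theta_j(h_j)$.

\medskip

Claim 1: let $m\in M_j$ and $v\in T_mM$, and let $\tilde v$ be the lift of $v$ which is $\alpha_j$-orthogonal to $W_m$. Then, for a constant $C_n>0$,
\begin{equation}\label{e WP}
\Theta_j(v,\bar v)\geq C_n\int_{W_m}\big|(\iota_{\tilde v}F_{h_j})|_{W_m}\big|^2\alpha_j^n.
\end{equation}
Restrict the family to a disc tangent to $v$, with coordinate $t$. In the splitting given by $\tilde v$, we have $\alpha_j=\alpha'+b\,i\,dt\wedge d\bar t$, with $\alpha'$ vertical and $b>0$. Expand $\eta_{h_j}$ at a point in an orthonormal basis of Hermitian matrices. Each coefficient is a real $(1,1)$-form
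$$\eta=\eta'+i\,dt\wedge\bar\beta+i\,\beta\wedge d\bar t+b'\,i\,dt\wedge d\bar t.$$
Its vertical part $\eta'$ is primitive, by the Hermite--Einstein equation. Therefore
$$-\eta^2\wedge\alpha_j^{n-1}=\Big(2i\,\beta\wedge\bar\beta\wedge(\alpha')^{n-1}-(n-1)b\,(\eta')^2\wedge(\alpha')^{n-2}\Big)\wedge i\,dt\wedge d\bar t.$$
We have $(\eta')^2\wedge(\alpha')^{n-2}\leq0$ by the Hodge--Riemann relations. Summing over the coefficients gives \eqref{e WP}.

\medskip

Claim 2: $c_j$ contains a closed positive current equal to $\Theta_j$ on $M_j$. Write $h_j=h_0e^u$ and $h(t):=h_0e^{tu}$. The Bott--Chern formula gives $\Theta_j=\Theta_j(h_0)+i\partial\dbar\varphi$, where
$$\varphi(m):=2\int_0^1dt\int_{W_m}\tr(u\,\eta_{h(t)})\wedge\alpha_j^{n-1}.$$
This is the Donaldson functional of $V_m$, evaluated at its minimum. So it does not depend on the local choice of $h_j$, and is a smooth function on $M_j$. The inner integral is nondecreasing in $t$ and vanishes at $t=1$. Hence $\varphi\leq0$.

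Let $T:=Cf_*(\kappa^{n+1})$, with $C$ so large that $\Theta_j(h_0)+T\geq0$. Let $\chi$ be a local plurisubharmonic potential of this sum on $M$. Then $\chi+\varphi$ is plurisubharmonic on $M_j$, by Claim 1, and is locally bounded above on $M$. It thus extends across the closed pluripolar set $M\setminus M_j$. We get a closed positive current $T'\in c_j+[T]$ which equals $\Theta_j+T$ on $M_j$. The current $T$ gives no mass to $M\setminus M_j$. So $T'-T$ is positive.

\medskip

Claim 3: the Kodaira--Spencer map $\rho_m:T_mM\to\Ext^1(A_m,A_m)$ is injective for almost every $m$. Locally over $M^\circ$, and outside a proper analytic subset, $\rho_m$ is the fibre of a morphism of sheaves $T_M\to\sExt^1_p(A,A)$. Suppose that this morphism kills a nonzero vector field on a ball. The vector field then lifts to a derivation of $A$. Its flow identifies the sheaves $A_m$ along the integral curves, first on their locally free loci, and then everywhere by reflexivity. This is excluded by hypothesis.

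\medskip

Claim 4: if $m$ is general and $\rho_m$ is injective, the smallest eigenvalue of $\Theta_j$ at $m$ has a positive lower limit. Otherwise, along a subsequence, there are unit vectors $v_j\to v$ with $\Theta_j(v_j,\bar v_j)\to0$. On $Y_m^\circ$, denote also by $v_j$ the lift given by the product $M\times Y$.

The vertical field $\tilde v_j-v_j$ is $O(1/j)$ on compact subsets of $Y_m^\circ$. The $L^2$ norm of $F_{h_j}|_{W_m}$ is bounded, by the Hermite--Einstein equation and the Chern--Weil formula. With \eqref{e WP}, this shows that $(\iota_{v_j}F_{h_j})|_{Y_m^\circ}\to0$ in $L^2_{loc}$, for the norms given by the $h_j$. By Lemma \ref{l C0}, the same holds for a fixed metric.

On each summand $V'$, this form represents, up to sign, the image of $\rho_m(v_j)$ in $H^1(Y_m^\circ,\sEnd A_m)$. This space has finite dimension. Indeed, $\sEnd A_m$ is locally free on $Y_m^\circ$, whose complement has codimension at least $3$. Its direct images $R^0$ and $R^1$ under $Y_m^\circ\to Y$ are therefore coherent (\cite{SiT}). Hence the class of a $\dbar$-closed form depends continuously on the form in $L^2_{loc}$, and the extension $\rho_m(v)$ splits over $Y_m^\circ$. The splitting extends to $Y$, since $A_m$ is reflexive. So $\rho_m(v)=0$, a contradiction.

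\medskip

By Claim 2, the $c_j$ and $c$ are pseudoeffective. Claims 3 and 4, with Fatou's lemma, give
$$\vol(c)=\lim\vol(c_j)\geq\int_M\liminf_j\Theta_j^{\dim M}>0.$$
So $c$ is big.
\end{proof}

\section{The splitting criterion.}\label{s crit}

\begin{definition}
A class $c\in H^2(S,\R)$ is `semi-big' if there are a dominant meromorphic map $g:S\dashrightarrow M$ to a manifold and a big class $b$ on $M$ such that $c-g^*b\in\NS(S)_\R$. We allow $M$ to be a point, with $b=0$. We say that $c$ is `strictly semi-big' if one can take $\dim M>0$.
\end{definition}

These properties depend only on the restriction of $c$ to a dense Zariski open set. They are unaffected by modifications of $S$.

\begin{lemma}\label{l semibig}
1. A sum of semi-big classes is semi-big. It is strictly semi-big if one of its terms is.

2. If $a(S)=0$, no class in $\NS(S)_\R$ is strictly semi-big.
\end{lemma}

\begin{proof}
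Claim 1. Given $(g_1,b_1)$ and $(g_2,b_2)$, let $M$ be a K\"ahler resolution of the image of $S$ in $M_1\times M_2$. The sum of the pull-backs of $b_1$ and $b_2$ to $M$ contains a current which dominates the pull-back of a K\"ahler form of $M_1\times M_2$. It has positive volume, so it is big.

Claim 2. We may assume that $g$ is holomorphic. Then $g^*$ is an injective morphism of rational Hodge structures. So $g^*b\in\NS(S)_\R$ implies $b\in\NS(M)_\R$. The big cone being open, $M$ carries a big line bundle. Thus $\dim M=a(M)\leq a(S)=0$.
\end{proof}

In the next two lemmas, $n\geq2$.

\begin{lemma}\label{l cycle}
Let $Z\subset S\times Y$ be a subvariety of codimension $2$. Then $\ell(Z):=p_*([Z]\cdot q^*\omega^{n-1})$ is semi-big. It is strictly semi-big if $Z$ dominates both factors.
\end{lemma}

\begin{proof}
If $Z$ does not dominate $S$, then $\ell(Z)\in\NS(S)_\R$. Otherwise, let $g:S\dashrightarrow M$ be the map $s\mapsto Z_s$, where $M$ is a K\"ahler model of its image in $BC(Y)$. If $M$ is a point, then $Z=S\times Z_s$ does not dominate $Y$, and $\ell(Z)=0$.

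Assume that $\dim M>0$, and let $Z_M\subset M\times Y$ be the universal cycle. We have $\ell(Z)=g^*\ell(Z_M)$ on a dense Zariski open set. The positive current $p_*([Z_M]\wedge q^*\omega^{n-1})$ is smooth where a resolution of $Z_M$ is submersive over $M$. There, its value on $v\in T_mM$ is a positive multiple of $\int_{Z_m}|N_v|^2\omega^{n-2}$, where $N_v$ is the normal displacement of $Z_m$ in the direction $v$. If this form were everywhere degenerate, $Z_m$ would be constant along the real curves tangent to its kernel, on an open set where its rank is constant. But $M\to BC(Y)$ is generically injective. So $\ell(Z_M)$ has positive volume, and is big.
\end{proof}

\begin{lemma}\label{l irr}
Let $E$ be a reflexive sheaf on $S\times Y$ whose general fibre $E_s$ is irreducible. Then $\ell(E)$ is semi-big. It is strictly semi-big unless the generic fibres $E_s$ are pairwise isomorphic.
\end{lemma}

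\begin{proof}
Let $r$ be the rank of $E$, and fix a generic point $y_0\in Y$. An irreducible sheaf has only scalar endomorphisms. So there is a dense Zariski open set $S^\circ$ over which $E$ is flat, with reflexive fibres having only scalar endomorphisms, and such that $E$ is locally free along $S^\circ\times\{y_0\}$.

The relation $E_s\cong E_{s'}$ on $S^\circ$ is constructible in $S\times S$, by \cite{BPS}. Send $s$ to the closure of its class, seen as a tuple of cycles of $S$, one in each dimension. This map is generically meromorphic. It separates the classes, because disjoint nonempty constructible sets have different closures. After modifying $S$ and shrinking $S^\circ$, we thus get a surjective map of manifolds $g:S\to M$ with the following properties. It induces a surjective submersion $S^\circ\to M^\circ$, whose fibres are the isomorphism classes, and $D:=S\setminus S^\circ$ is a divisor.

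The sheaf $E$ need not descend to $M\times Y$, so we twist it. Put $F:=E|_{S\times\{y_0\}}$ and $E':=(E\otimes p^*F^*)^{**}$. An isomorphism $\phi:E_s\to E_{s'}$ is unique up to a scalar. Hence
$$\theta(s,s'):=\phi\otimes{}^t\phi(y_0)^{-1}:E'_s\to E'_{s'}$$
is canonical, and satisfies the cocycle condition. The lines $\Hom(E_s,E_{s'})$ form a line bundle on $S^\circ\times_MS^\circ$. This bundle is the restriction of the relative $\sHom$ sheaf on the closure of $S^\circ\times_MS^\circ$ in $S\times S$, and $\theta$ is built from the evaluation morphism of this sheaf. So $\theta$ is holomorphic, and is meromorphic along the boundary.

The pull-backs of $E'$ by the local sections $\tau$ of $S^\circ\to M^\circ$ now glue to a sheaf $\cE^\circ$ on $M^\circ\times Y$. Its sections are the $\theta$-invariant sections $u$ of $E'$ over $S^\circ$. They satisfy $u(s)=\theta(\tau g(s),s)\,u(\tau g(s))$. Their poles along $D$ therefore have order at most some $N$, which depends only on $\theta$. So $\cE^\circ$ is the restriction of a coherent sheaf on $M\times Y$, namely the kernel of
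$$u\mapsto\theta(\mathrm{pr}_1^*u)-\mathrm{pr}_2^*u\quad\text{on }(g\times1)_*E'(ND).$$
Let $\cE$ be the reflexive hull of this kernel.

Locally over $M^\circ$, we have $\cE\cong A^{\oplus r}$ with $A:=(\tau\times1)^*E$. The $A_m$ are pairwise non-isomorphic, and irreducible for general $m$. Moreover $(g\times1)^*\cE\cong E\otimes p^*F^*$ over $S^\circ$. So on $S^\circ$ we have
$$g^*\ell(\cE)=r\,\ell(E)+\deg_\omega(E_s)\,c_1(F).$$
If $M$ is a point, this gives $\ell(E)\in\NS(S)_\R$. Otherwise, Proposition \ref{p big} shows that $\ell(E)$ is strictly semi-big.
\end{proof}

\begin{proof} (of Theorem \ref{t sheaf})
Lemma \ref{l delta} shows that 1 implies 2. The rational class $\ch_2(E)$ defines a morphism of Hodge structures $H^{2n-2}(Y,\Q)(n-2)\to H^2(S,\Q)$. If $\delta(E)=0$, its image has no part of type $(2,0)$, and so lies in $\NS(S)_\R$. Hence 2 implies 3.

Assume 3. If $n=1$, then $Y$ is projective, and $E$ is a quotient of some $B\boxtimes\cO_Y(-N)$. So let $n\geq2$.

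Let $\pi:R\to S$ be a base change. The classes $\ell(\pi^{[*]}E)$ and $\pi^*\ell(E)$ agree on a dense Zariski open set, so condition 3 is preserved. By Lemma \ref{l split}.2, $E$ is split if $\pi^{[*]}E$ is. We may thus assume that $E$ has a chain of saturated subsheaves
$$0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_l=E$$
whose length $l$ is maximal among all such chains, over all base changes. The $E_i$ are reflexive. Put $Q_i:=E_i/E_{i-1}$.

We claim that the general fibre of $Q_i^{**}$ is irreducible. A saturated subsheaf of a generic fibre is a meromorphic section of $\Gr(Q_i)$ over $\{s\}\times Y$, and so is a point of $BC(\Gr(Q_i))$. The subsheaves of intermediate rank form countably many constructible families. If the claim fails, one of these families dominates $S$. By Lemma \ref{l basic}.3, it has a subfamily of algebraic dimension zero which dominates $S$. Over a K\"ahler model of this subfamily, $Q_i$ acquires a subsheaf of intermediate rank. This contradicts the maximality of $l$.

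Let $\sum_am_{ia}Z_{ia}$, with $m_{ia}>0$, be the cycle of codimension $2$ of $Q_i^{**}/Q_i$. Its class is $\ch_2(Q_i^{**}/Q_i)$. By additivity,
$$\ell(E)=\sum_i\ell(Q_i^{**})+\sum_{i,a}m_{ia}\,\ell(Z_{ia}).$$
All the terms are semi-big, by Lemmas \ref{l cycle} and \ref{l irr}. By Lemma \ref{l semibig}, none is strictly semi-big. So no $Z_{ia}$ dominates both factors, and each $Q_i^{**}$ has pairwise isomorphic generic fibres. The $Q_i$ are then split, by Lemma \ref{l split}. By Lemma \ref{l ext} and induction on $i$, so are the $E_i$.
\end{proof}

\section{Decomposition of $X$.}\label{s dec}

\begin{proof} (of Theorem \ref{t gen})
Let $E:=\sEnd(V)$. It is reflexive, and $-\ch_2(E)=2r\,c_2(V)-(r-1)c_1(V)^2$. This class is real, so $\delta_{ji}=0$ if and only if $\delta_{ij}=0$. It is clear that 3 implies 2.

\medskip

Claim 1: 2 implies 1. Fix $i\geq1$, let $S:=Y_i$, and let $Y$ be the product of the other factors. We have a dominant map $\Psi:X'\times X''\dashrightarrow X$ over $S\times Y$. We may assume that $r\geq2$. Let $\widetilde X'$ be a K\"ahler model of the component containing the diagonal in the $(r+1)$-fold fibre power of $X'$ over $S$. Define $\widetilde X''$ over $Y$ in the same way.

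The maps $\Psi(x'_a,x''_a)$, for $0\leq a\leq r$, are meromorphic sections of the pull-back of $X\subset\PP(V^*)$ to $\widetilde X'\times\widetilde X''$. At a generic point they give $r+1$ generic points of a fibre of $\sigma$. This fibre is irreducible and spans $\PP^{r-1}$, so these points form a projective frame. The pull-back of $E$ to $\widetilde X'\times\widetilde X''$ is therefore generically trivial. By Lemmas \ref{l triv} and \ref{l delta}, $\delta(E)=0$. Thus $\delta_{ij}=0$ for all $j\neq i$.

\medskip

Claim 2: if 1 holds, $E$ is generically a quotient of some $\cB=B_0\boxtimes\dots\boxtimes B_k$. We prove this by induction on $k$, for every reflexive sheaf whose $\ch_2$ has no component in the spaces $H^{2,0}(Y_i)\otimes H^{0,2}(Y_j)$, $i\neq j$.

Take $S:=Y_k$ and $Y:=\prod_{j<k}Y_j$; there is nothing to prove if $Y$ is a point. Choose for $\omega$ a sum of K\"ahler forms of the factors. Then $\ell(E)$ involves only the K\"unneth components of $\ch_2(E)$ in the spaces $H^2(Y_k)\otimes H^2(Y_j)$. Each of them is a morphism of Hodge structures $H^2(Y_j,\Q)^\vee(-2)\to H^2(Y_k,\Q)$, with image of type $(1,1)$ by hypothesis. So $\ell(E)\in\NS(S)_\R$. By Theorem \ref{t sheaf} and Lemma \ref{l split}, $E$ is generically a quotient of $E_s\boxtimes B_k$, with $s\in Y_k$ generic. The class $\ch_2(E_s)$ is the restriction of $\ch_2(E)$, so the induction hypothesis applies to $E_s$.

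\medskip

Claim 3: 1 implies 3. We may take the $B_i$ torsion-free. Over a dense Zariski open subset of $\Sigma$, we have embeddings
$$X\subset\PP(V^*)\subset\Gr(E)\subset\Gr(\cB).$$
The second one sends a hyperplane of $V$ to the space of endomorphisms which vanish on it. The third one takes inverse images.

For $i\geq1$, let $P_i$ be a Galois $G_i$-bundle in the frame bundle of $B_i$, given by Lemma \ref{l gal}. The product $P$ of the $P_i$ has algebraic dimension zero. The pull-back of $\cB$ to $Y_0\times P$ is $B_0\otimes U$, where $U$ is the tensor product of the standard representations of the $G_i$. By Lemma \ref{l basic}.2, the main component of the pull-back of $X$ is a product $Z\times P$, with $Z\subset\Gr(B_0\otimes U)$. This component is stable under the diagonal action of $G$, with quotient $X$. In particular $Z$ is stable under $G$, and 3 holds.
\end{proof}

In Corollary \ref{c var}, the hypothesis gives condition 1, with $Y_0=Y$ and $Y_1=S$. By condition 3, the generic fibres of $X\to S$ are all bimeromorphic to $Z$.

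\begin{proof} (of Theorem \ref{t a=0})
We have $H^1(S_i,\Q)=0$ for $i\geq1$. So the second cohomology of any partial product is the direct sum of the $H^2(S_i)$. The class $\delta$ of two groups of factors is thus the collection of the $\delta_{ij}$, with $i$ in the first group and $j$ in the second. Claim 2 now follows from Theorem \ref{t gen}, with $Y_0$ a point.

Claim 1. The same theorem shows that $X$ is bimeromorphic to $(Z\times P_1\times\dots\times P_d)/G$, where $G$ acts algebraically on the projective variety $Z$. Invariant rational functions on $Z$ give meromorphic functions on $X$, so they are constant. By Rosenlicht's theorem, $Z$ has a dense orbit $G/H$.

Claim 3. Let $i\geq1$ and $\delta_{ij}\neq0$. There is then a morphism of Hodge structures $H^2(S_j,\Q)^\vee(-2)\to H^2(S_i,\Q)$ whose image contains $H^{2,0}(S_i)$. So $t(S_i)^\vee(-2)$ is a constituent of $H^2(S_j,\Q)$. The Beauville--Bogomolov form of the symplectic variety bimeromorphic to $S_i$ is rational and nondegenerate (\cite{BL}, \S5). Hence $t(S_i)^\vee(-2)\cong t(S_i)$.
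\end{proof}

It remains to deduce Proposition \ref{p base} from the literature. This is the only place where \cite{OA1}, \cite{OA2} and \cite{HL} are used. We need three results.

$\bullet$ A manifold which is not uniruled has a pseudoeffective canonical bundle (\cite{Ou}, Theorem 1.1).

$\bullet$ A compact K\"ahler klt pair with pseudoeffective adjoint class has a bimeromorphic contraction to a good minimal model, which is K\"ahler and $\Q$-factorial. This is \cite{HL}, Theorem 1.1, whose standing hypothesis is proved in \cite{OA1} using \cite{OA2}.

$\bullet$ A compact K\"ahler klt space with numerically trivial canonical class has a finite quasi-\'etale cover which is a product of a torus, of irreducible Calabi--Yau varieties and of irreducible symplectic varieties (\cite{BGL}, Theorem A). On every finite quasi-\'etale cover of an irreducible symplectic variety, the reflexive forms are polynomials in the symplectic form.

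\begin{proof} (of Proposition \ref{p base})
After a modification, the sum $D$ of all the prime divisors of $\Sigma$ has simple normal crossings. Let $(\Sigma_0,\frac12D_0)$ be a good minimal model of $(\Sigma,\frac12D)$. Since $a(\Sigma)=0$, the semiample class $K_{\Sigma_0}+\frac12D_0$ is torsion. Since $K_{\Sigma_0}$ is pseudoeffective, $D_0=0$. So $\Sigma_0$ has a torsion canonical class and contains no divisor.

Apply \cite{BGL}. A Calabi--Yau factor of dimension at least $3$ has no $2$-form, so it is Moishezon. Such factors are excluded by $a(\Sigma)=0$. Let $S$ be a symplectic factor. It contains no divisor, and $a(S)=0$.

Suppose that $S$ is not simple. By \cite{Ca}, Lemma 17 and Corollary 18, some generically finite cover $S'$ of $S$ maps onto a simple manifold of smaller dimension. This manifold is not projective, so it has a nonzero $2$-form. The pull-back of this form to $S'$ is degenerate. But the Stein factorisation of $S'\to S$ is quasi-\'etale over $S$, since $S$ has no divisor. This is a contradiction. We take for the $S_i$, $i\geq 1$, K\"ahler resolutions of the symplectic factors.
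\end{proof}

\section{Examples of linked factors.}

\begin{example}
Let $T$ be a simple torus, $\mathcal P$ the Poincar\'e bundle on $T\times T^*$, and $X:=\PP(\mathcal P\oplus\cO)$. This is the non-isotrivial family of \cite{Ca}, Remark 38. Here $4c_2(V)-c_1(V)^2=-c_1(\mathcal P)^2$. Its component in $H^{2,0}(T)\otimes H^{0,2}(T^*)$ is nonzero, since $\dim T\geq2$. So $X$ is not dominated by a product over $T$ and $T^*$.
\end{example}

The next example shows that the Hodge isomorphism in Theorem \ref{t a=0}.3 cannot be replaced by an isogeny.

\begin{example}\label{e K3}
There are non-isogeneous $K3$ surfaces $S_1,S_2$ with trivial Picard groups, and a manifold $X$ with $a(X)=0$ and MRC quotient $S_1\times S_2$, such that $\delta_{12}\neq0$.
\end{example}

\begin{proof}
Let $\Lambda$ be the $K3$ lattice, and choose $\phi\in O(\Lambda_\Q)\setminus O(\Lambda)$. Let $S_1$ and $S_2$ have periods $x$ and $\phi(x)$, with $x$ general. Their Picard groups are trivial. They are not isomorphic, since only $\pm1$ fixes $x$ in $O(\Lambda_\Q)$. They are simply connected and contain no curve. So a surface of $S_1\times S_2$ dominating both factors would give an isomorphism. Hence $S_1$ and $S_2$ are not isogeneous, and the only surfaces in $S_1\times S_2$ are fibres of the projections. There is no divisor, so every torsion sheaf has $\delta=0$.

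By Buskin's theorem (\cite{Bu}), the class of a rational Hodge isometry between two K\"ahler $K3$ surfaces is a polynomial in Chern classes of sheaves on their product. Here all first Chern classes vanish. So some sheaf $E$ has $\delta(E)\neq0$, and we may take it reflexive.

Let $X$ be a K\"ahler model of a Galois $G$-bundle of $E$. The dense Zariski open subsets of $S_1\times S_2$ are simply connected, so $G$ is connected. The generic fibre of $X\to S_1\times S_2$ is thus rational, and this map is the MRC of $X$. If $X$ were dominated by a product, $E$ would become generically trivial on this product. Lemmas \ref{l triv} and \ref{l delta} would then give $\delta(E)=0$. So $\delta_{12}\neq0$, by Theorem \ref{t gen}.
\end{proof}

\section{Two questions.}

Theorem \ref{t a=0} decides how a given $X$ decomposes. It does not say which graphs occur over a given $\Sigma$, and it does not list the Galois bundles on a simple factor.

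\begin{question}
Let $S_1,S_2$ be symplectic factors as in Proposition \ref{p base}, with $t(S_1)\cong t(S_2)$. When is there a reflexive sheaf $E$ on $S_1\times S_2$ with $\delta(E)\neq0$?
\end{question}

\begin{question}
Let $S$ be a general hyperk\"ahler manifold of dimension at least $4$. Which Galois bundles does $S$ carry, besides those obtained from its bundles of jets?
\end{question}

\end{document}
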